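\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\OK}{\overline{K}}
\newcommand{\hh}{\hat h}
\newcommand{\hpar}{\hat h^{\parallel}}
\newcommand{\hperp}{\hat h^{\perp}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Algebraic Points, Seshadri Constants, and the GCD Inequality over Function Fields}
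\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Bugeaud, Corvaja and Zannier \cite{BCZ} proved that $\log\gcd(a^n-1,b^n-1)=o(n)$ for multiplicatively independent integers $a,b$. In geometric terms, the height relative to a subscheme of codimension two is negligible against an ample height. Levin \cite{Levin} extended this to finitely generated subgroups of tori of any dimension. Silverman \cite{Sil05} showed that Vojta's conjecture for blow-ups predicts the same behavior for rational points on abelian varieties. We call this statement the GCD inequality.

Over complex function fields, results for tori were obtained by Ailon--Rudnick \cite{AR} and Corvaja--Zannier \cite{CZ}. Recently, Guoquan Gao \cite{Gao} proved the GCD inequality for rational points on all abelian varieties over such fields. His proof combines the partial heights and entire curves of Xie--Yuan \cite{XY} with Nevanlinna theory. He notes that general algebraic points are not treated. For them, he records a result of Corvaja--Zannier--Zucconi on certain constant abelian surfaces; see \cite[\S1.2]{Gao}.

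In this paper, we prove a GCD inequality for algebraic points of arbitrary degree on every abelian variety over a complex function field. The only extra term measures how far the point is from its Galois conjugates. It vanishes on rational points, so the result contains Gao's theorem.

For abelian varieties of Picard number one, we also find the best constant. As a consequence, sections of large height have asymptotically the largest Seshadri constant allowed by the volume. This is an asymptotic analogue, for sections, of the conjectures of Nagata and Biran on many general points (cf. \cite[\S5.1]{Laz}).

\subsection{The GCD problem for algebraic points}

Let $K=\CC(B)$, where $B$ is a smooth projective curve. Let $A$ be an abelian variety of dimension $g\geq2$ over $K$, with a symmetric ample line bundle $L$. Let $\hh$ be the N\'eron--Tate height on $A(\OK)$, and let $\pair{\cdot,\cdot}$ be the symmetric pairing with $\pair{y,y}=\hh(y)$. A closed subscheme $Y\subset A$ has a Weil height $h_Y\geq0$ on $(A\setminus Y)(\OK)$, defined up to a bounded function (cf. \cite{Sil87}). It counts the intersections of a multi-section with a model of $Y$, divided by the degree of the multi-section.

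Suppose that $Y$ has codimension at least two. By \cite[Thm. 1.1]{Gao}, for every $\epsilon>0$ the inequality
$$h_Y(y)\leq\epsilon\,\hh(y)+O(1)$$
holds for $y\in A(K)$ outside a proper closed subset. For algebraic points, Vojta's conjecture adds a discriminant term. It thus gives no information on points whose discriminant is large compared with their height. We formulate the problem as follows.

\begin{problem}\label{problem}
Extend the GCD inequality to $A(\OK)$, with no dependence on the degree or the discriminant of the point. Determine the best constants.
\end{problem}

The quotient of $A(\OK)\otimes\RR$ by the null space of $\hh$ is a real inner product space, with norm $\|\cdot\|$. Let $V$ be the image of $A(K)\otimes\RR$ in it. The Lang--N\'eron theorem gives $\dim V<\infty$. Orthogonal projection to $V$ and to $V^\perp$ splits the height as
$$\hh=\hpar+\hperp.$$
If $y_1,\dots,y_D$ are the conjugates of $y$ over $K$, then the projection of $y$ to $V$ is their mean. Therefore
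$$\hpar(y)=\frac1{D^2}\hh\Big(\sum_i y_i\Big),\qquad
\hperp(y)=\frac1{2D^2}\sum_{i,j}\hh(y_i-y_j).$$

\subsection{Main results}

\subsubsection*{The GCD inequality}

Our first theorem answers the first part of Problem \ref{problem} for every abelian variety.

\begin{thm}\label{gcd}
Let $Y\subset A$ be a closed subscheme of codimension at least two, and let $\epsilon>0$. There are a constant $C$ and a proper closed subset $Z\supset Y$ of $A$ such that
$$h_Y(y)\leq\epsilon\,\hh(y)+C\,\hperp(y)+C,\qquad y\in(A\setminus Z)(\OK).$$
If $A$ is geometrically simple, we can take $Z=Y$.
\end{thm}

In particular, $h_Y\leq2\epsilon\,\hh+O(1)$ holds outside $Z$ on a whole cone around the Mordell--Weil group. The same bound holds for division points of $A(K)$ perturbed by algebraic points of bounded height. Perturbations of this kind appear in Poonen's extension \cite{Poonen} of the Mordell--Lang theorem.

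\subsubsection*{The best constant}

We say that $A$ has \emph{Picard number one} if the N\'eron--Severi group of $A_{\OK}$ has rank one. Let $X\to A$ be the blow-up of a non-empty closed subscheme $Y$ of codimension at least two, with exceptional divisor $E$. Choose $\delta_1>0$ such that $L-\delta_1E$ is nef. For $0<\delta<\delta_1$ the class $H_\delta=L-\delta E$ is ample, and we put
$$q_Y(\delta)=\delta\,\frac{E\cdot H_\delta^{g-1}}{L\cdot H_\delta^{g-1}}.$$
If $Y$ is the origin, we can take $\delta_1=1$ by \cite[Ex. 5.3.10]{Laz}, and $q_Y(\delta)=\delta^g/L^g$.

\begin{thm}\label{sharp}
Assume that $A$ has Picard number one, and let $0<\delta\leq\delta_1/g$. For every $q>q_Y(\delta)$ there is a constant $C$ such that
$$\delta\,h_Y(y)\leq\hperp(y)+q\,\hpar(y)+C,\qquad y\in(A\setminus Y)(\OK).$$
If $V\neq0$ and $q<q_Y(\delta)$, there is no such constant.
\end{thm}

\subsubsection*{Seshadri constants of sections}

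Write $h_0$ for the height relative to the origin. For $x\in A(K)$ and $r>0$, put
$$\sigma_r(x)=\inf_y\frac{\hh(y)+r\,\hh(x)}{h_0(x-y)},$$
where $y$ runs over the points of $A(\OK)\setminus\{x\}$ with $h_0(x-y)>0$. The denominator measures the intersection of the multi-section $y$ with the section $x$. The numerator is the normalized degree of $y$ for the canonical extension of $L$, twisted by $r\hh(x)$ fibers. So $\sigma_r(x)$ is the Seshadri constant of the section $x$, computed on horizontal curves.

\begin{thm}\label{seshadri}
Assume that $A$ has Picard number one, and that $rL^g/(1+r)<g^{-g}$. Then
$$\sigma_r(x)\longrightarrow\Big(\frac{r}{1+r}\,L^g\Big)^{1/g}
\qquad\text{as }x\in A(K),\ \hh(x)\to\infty.$$
\end{thm}

The limit is the upper bound obtained from the top self-intersection number on the blow-up of the section.

\subsubsection*{N\'eron's inequality}

Theorems \ref{sharp} and \ref{seshadri} are deduced from a general result. N\'eron's inequality bounds the height for an algebraically trivial line bundle by a multiple of the square root of an ample height (cf. \cite[Ch. 5]{Lang}). We compute the best multiple.

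Let $\varphi:X\to A$ be a morphism from a projective variety over $K$, and let $H$ be an ample $\RR$-line bundle on $X$. For a subvariety $Z\subset X_{\OK}$ of dimension $d\geq1$, put
$$\kappa_Z(H)=\frac dg\cdot\frac{\varphi^*L\cdot H^{d-1}\cdot Z}{H^d\cdot Z},
\qquad \kappa(H)=\sup_Z\kappa_Z(H).$$
The same ratios occur in the stability condition of Lejmi--Sz\'ekelyhidi \cite{LS} for the $J$-equation.

\begin{thm}\label{neron}
Assume that $A$ has Picard number one. For every $c>\kappa(H)$ there is a constant $C$ such that
$$\hpar(\varphi(y))\leq c\,h_H(y)+C,\qquad y\in X(\OK).$$
If $V\neq0$ and $0<c<\kappa(H)$, there is no such constant.
\end{thm}

For $X\subset A$ and $H=L$ we have $\kappa_Z(H)=\dim Z/g$, which gives the following.

\begin{cor}\label{cone}
Assume that $A$ has Picard number one and that $V\neq0$. For every subvariety $X\subset A$ of dimension $d\geq1$,
$$\limsup_{y\in X(\OK),\ \hh(y)\to\infty}\ \frac{\hpar(y)}{\hh(y)}=\frac dg.$$
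\end{cor}

Thus the cosine of the limiting angle between $V$ and the large algebraic points of $X$ is exactly $\sqrt{d/g}$. For curves, $1/\sqrt g$ is the constant in Vojta's proof \cite{Vojta} of the Mordell conjecture.

The second part of Problem \ref{problem} is settled here only for Picard number one. For other abelian varieties, Proposition \ref{key} gives an upper bound, which we do not claim to be sharp. The constants $C$ are not made explicit.

\subsection{Ideas of proofs}

The Betti foliation lets us differentiate a vector $x\in V$. This gives a vector $v(t)\in\Lie(A_t)$ in each smooth fiber. The pairing $\pair{y,x}$ is the integral over $B$ of the inner product of $v(t)$ with the derivative of $y$. Let $\xi_v$ be the constant $(1,1)$-form of rank one on $A_t$ determined by $v$.

Suppose that the class $H-\xi_{v(t)}/\nu(t)$ is K\"ahler on each fiber $X_t$. The Cauchy--Schwarz inequality then bounds $\pair{\varphi(y),x}^2$ by $(\int\nu)(h_H(y)+O(1))$. This moves the problem to the K\"ahler cone of a single complex fiber.

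\subsubsection*{Theorem \ref{gcd}}

For almost all $t$, the line $\exp(\CC v(t))$ is dense in an abelian subvariety. If the required class is not K\"ahler, the duality method of Sullivan \cite{Sullivan} produces a positive measure on tangent vectors. In the limit, this measure is directed by $v(t)$ and invariant under translation by the subvariety. It cannot detect a set of codimension two, and this gives a contradiction.

\subsubsection*{Theorem \ref{neron}}

We apply the numerical criterion of Demailly--P\u aun \cite{DP}. Since $\xi_v\wedge\xi_v=0$, the criterion only involves the degree of $\xi_v$ on algebraic curves. In Picard number one, this degree is that of $|v|^2L/g$. Non-algebraic K\"ahler classes on blown-up tori are used in a related way by Entov--Verbitsky \cite{EV} for symplectic packings. Optimality follows from an intersection number on a model over $B$.

\subsection{Notations and terminology}

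Varieties are integral. We write line bundles additively and often omit pull-backs. The height of a point defined over a finite extension $K'$ is divided by $[K':K]$. So a finite extension of the base field multiplies all heights by the same factor. The letter $C$ denotes constants independent of the point $y$.

For a local coordinate $t$ on a curve, put $dA=\frac i2\,dt\wedge d\bar t$. A real $(1,1)$-form $\alpha$ defines a hermitian quadratic form $w\mapsto\alpha[w]$ on tangent vectors, normalized by $y^*\alpha=\alpha[y'(t)]\,dA$ for holomorphic curves $y$. Fubini--Study forms represent $c_1(\mathcal O(1))$.

\section{Betti forms and a height inequality}

This section proves Proposition \ref{key}, which is used for all our upper bounds.

\subsection{Betti derivatives}

Let $U\subset B$ be a non-empty Zariski open subset over which $A$ extends to an abelian scheme $\CA$, with fibers $A_t$. We recall some facts from \cite{Mok} and \cite[\S2]{CGHX}.

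Over a simply connected open set, the identifications $A_t=H_1(A_t,\RR)/H_1(A_t,\ZZ)$ trivialize $\CA$ real analytically. The horizontal leaves of this trivialization are complex curves. Projection along them gives $\CC$-linear maps
$$\nabla:T_p\CA\longrightarrow\Lie(A_t)=H_1(A_t,\RR),\qquad p\in A_t.$$
Let $(\cdot,\cdot)$ be the hermitian product on $\Lie(A_t)$ given by $c_1(L)$. The \emph{Betti form} is the closed $(1,1)$-form $\omega$ with $\omega[w]=|\nabla w|^2$.

We view a point $y\in A(\OK)$ as a map $U'\to\CA$, where $U'\to U$ is a finite cover of some degree $D$. By Gauthier--Vigny \cite[Thm. B]{GV},
\begin{equation}\label{height}
\hh(y)=\frac1D\int_{U'}y^*\omega.
\end{equation}
The derivative $\nabla y'(t)$ is additive in $y$ and commutes with homomorphisms. As in \cite[\S3.2]{XY}, we extend the construction to $A(K)\otimes\RR$ by linearity. Null vectors have derivative zero by \eqref{height}. So every $x\in V$ has a real analytic derivative $v_x(t)\,dt$ with $v_x(t)\in\Lie(A_t)$. Polarizing \eqref{height} gives
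\begin{equation}\label{pairing}
\hh(x)=\int_U|v_x|^2\,dA,\qquad
\pair{y,x}=\frac1D\int_{U'}\mathrm{Re}\,(\nabla y',v_x)\,dA.
\end{equation}

\subsection{The height inequality}\label{sec key}

Let $X$ be a closed subvariety of $A\times\PP^{r_1}\times\dots\times\PP^{r_n}$, with first projection $\varphi$. Let
$$H=a_0L+\sum_{i=1}^na_i\,\mathcal O_{\PP^{r_i}}(1),\qquad a_0,\dots,a_n>0.$$
Every triple $(X,\varphi,H)$ as in Theorem \ref{neron} has this form, because $H-a_0\varphi^*L$ is ample for small $a_0$.

Let $\CX$ be the closure of $X$ in $M=\CA\times\prod\PP^{r_i}$. Let $\omega_i$ be the Fubini--Study form of $\PP^{r_i}$, and put $\theta=a_0\omega+\sum a_i\omega_i$. This form is semipositive on $M$ and K\"ahler on each fiber $M_t$. By \eqref{height}, we can take
$$h_H(y)=\frac1D\int_{U'}y^*\theta.$$

\subsubsection*{The local threshold}

For $v\in\Lie(A_t)$, define a form $\xi_v$ on tangent vectors of $M$ above $t$ by
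$$\xi_v[w]=|(\nabla w,v)|^2.$$
Then $0\leq\xi_v\leq|v|^2\omega$. Let $\kappa(t,v)$ be the infimum of the numbers $c>0$ for which there is a smooth real function $u$ on $M_t$ with
\begin{equation}\label{threshold}
(\theta+dd^cu-\xi_v/c)[w]>0\qquad\text{for all }p\in\CX_t,\ 0\neq w\in T_pM_t.
\end{equation}
Taking $u=0$ gives $\kappa(t,v)\leq|v|^2/a_0$. If we extend $u$ smoothly to $M$, then \eqref{threshold} persists for nearby $(t,v,c)$, since $\CX\to U$ is proper. Hence $\kappa$ is upper semicontinuous. Moreover $\kappa(t,zv)=|z|^2\kappa(t,v)$ for $z\in\CC$. So
$$\kappa_x=\kappa(t,v_x(t))\,dA$$
is a well-defined finite measure on $U$ for every $x\in V$.

\begin{pro}\label{key}
Let $x\in V$ and $c>\int_U\kappa_x$. There is a constant $C$ such that
$$\pair{\varphi(y),x}^2\leq c\,(h_H(y)+C),\qquad y\in X(\OK).$$
\end{pro}

\begin{proof}
Let $\omega_B$ be a K\"ahler form on $B$ of mass one, and put $\nu_0=a_0^{-1}|v_x|^2dA+\omega_B$. The function $\kappa_x/\nu_0$ is upper semicontinuous and less than $1$. It is therefore a decreasing limit of bounded continuous functions. So there is a continuous area form $\nu>\kappa_x$ on $U$ with $\int\nu<c$. Since $\nu_0$ is integrable, a cut-off lets us assume that $\nu=\nu_0$ outside a compact set $F\subset U$.

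Write $\nu=\nu(t)\,dA$. The continuous $(1,1)$-form
$$\Xi=\xi_{v_x(t)}/\nu(t)$$
on $M$ does not depend on the coordinate $t$. Above $U\setminus F$, the form $\theta-\Xi$ is semipositive, and it is positive on nonzero vertical vectors. Each $t\in F$ has a relatively compact neighborhood over which some smooth function $u_t$ makes $\theta+dd^cu_t-\Xi$ positive on nonzero vertical vectors at points of $\CX$.

Glue finitely many $u_t$, together with the zero function over $U\setminus F$, by a partition of unity on $U$. The partition is constant on fibers. We obtain a compactly supported function $u$ on $M$ such that $\theta+dd^cu-\Xi$ is positive on nonzero vertical vectors at all points of $\CX$. Outside a compact set, this form is semipositive in all directions. By compactness, there is $C$ with
$$\Xi\leq\theta+dd^cu+C\omega_B\qquad\text{at all points of }\CX.$$

Pull back by $y:U'\to\CX$. As $u\circ y$ has compact support, Stokes' theorem gives
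$$\frac1D\int_{U'}y^*\Xi\leq h_H(y)+C.$$
Finally, \eqref{pairing} and the Cauchy--Schwarz inequality give
$$\pair{\varphi(y),x}^2\leq\Big(\int_U\nu\Big)\Big(\frac1D\int_{U'}y^*\Xi\Big)\leq c\,(h_H(y)+C).\qedhere$$
\end{proof}

\section{The GCD inequality}

In this section we prove Theorem \ref{gcd}. A finite extension of $K$ enlarges $V$, and so only strengthens the statement. We can thus assume that $A$ is isogenous to a product of geometrically simple abelian varieties, that all homomorphisms between them are defined over $K$, and that the isotrivial ones are constant.

\subsection{Dense directions}

We use a theorem of Andr\'e \cite[Thm. 3]{Andre}. Let $s$ be a section of an abelian scheme which has no constant part over any finite cover. Assume that the multiples of $s$ are Zariski dense. Then the Zariski closure of the affine monodromy group of the Betti coordinates of $s$ contains all translations. The set of values of these coordinates is invariant under monodromy, so it lies in no affine hyperplane. In other words, no nonzero flat real linear form $\lambda$ vanishes on $\CC v_s(t)$ for all $t$ in an open set.

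\begin{lem}\label{dense}
Let $0\neq x\in V$. Let $A'\subset A$ be an abelian subvariety of minimal dimension such that $x$ lies in the image of $A'(K)\otimes\RR$. Then for almost all $t\in U$, the subgroup $\exp(\CC v_x(t))$ is dense in $A'_t$ for the Euclidean topology.
\end{lem}

\begin{proof}
For each isogeny class of simple factors of $A'$, choose a representative $G$. Choose points of $G(K)$ which form a basis over $\End(G)\otimes\QQ$ modulo constant and torsion points. List all the chosen points as $s_i\in G_i(K)$. Then
$$x=\sum_i\alpha_is_i,\qquad\alpha_i\in\Hom(G_i,A')\otimes\RR.$$

We claim that no nonzero flat real linear form kills the derivative of $s=(s_i)\in\prod G_i$. Write $s=(s^0,s^1)$, where $s^0$ collects the constant factors $G_i$ and $s^1$ the others. Let $(\lambda^0,\lambda^1)$ be such a form. Continue the relation along a loop $\gamma$ and subtract. We find that $\gamma\lambda^1-\lambda^1$ kills the derivative of $s^1$, so it is zero by Andr\'e's theorem. Thus $\lambda^1$ is invariant, and $\lambda^1=0$ by the theorem of the fixed part. The choice of the $s_i$ shows that $s^0$ induces a surjection from the Jacobian of $B$. Hence $\lambda^0=0$ as well.

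Suppose that the lemma fails. A proper closed subgroup of $A'_t$ is killed by a nonzero character, and there are countably many characters. So over some disc, a nonzero $\lambda\in H^1(A'_t,\ZZ)$ kills $\CC v_x(t)$ for a set of $t$ of positive measure. By real analyticity it does so for all $t$. The claim gives $\lambda\circ\alpha_i=0$ for every $i$.

These are rational linear conditions. So each $\alpha_i$ is a real combination of homomorphisms $G_i\to A'$ killed by $\lambda$. Their images generate a proper abelian subvariety of $A'$, which contradicts minimality.
\end{proof}

\subsection{Positivity on a single fiber}

Here we fix a complex abelian variety $G$, an ample line bundle $L$ with invariant K\"ahler form $\omega$, and an abelian subvariety $G'$. Let $v\in\Lie(G')$ be a unit vector such that $\exp(\CC v)$ is dense in $G'$.

Put $N=G\times\PP^m$. Let $\psi:N\dashrightarrow\PP^r$ be given by sections of $kL+k\mathcal O(1)$, with common zero locus $Y'$. Assume that every non-empty fiber of $Y'\to\PP^m$ has dimension at most $\dim G'-2$. Let $X\subset N\times\PP^r$ be a closed set which agrees with the graph of $\psi$ above $N\setminus Y'$. Let $\omega_1$ and $\omega_2$ be the Fubini--Study forms of $\PP^m$ and $\PP^r$, and put
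$$\theta_\delta=(1-k\delta)\,\omega+\omega_1+\delta\,\omega_2.$$

\begin{lem}\label{fiber}
Let $\eta>0$. For all sufficiently small $\delta>0$, there is a smooth real function $u$ on $N\times\PP^r$ such that
$$\theta_\delta+dd^cu-\frac{\xi_v}{1+\eta\delta}$$
is positive definite at every point of $X$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the compact set of tangent vectors $w$ of $N\times\PP^r$ at points of $X$ with $(\omega+\omega_1+\omega_2)[w]=1$. We regard $(1,1)$-forms as functions on $\Sigma$.

Suppose that the assertion fails for $\delta$. Then the functions in the statement form an affine subspace of $C^0(\Sigma)$ which misses the open cone of positive functions. The Hahn--Banach theorem gives a probability measure $S_\delta$ on $\Sigma$ which annihilates every $dd^cu$ and satisfies
$$\int\Big((\omega-\xi_v)+\omega_1+\delta\Big(\omega_2-k\omega+\frac{\eta\,\xi_v}{1+\eta\delta}\Big)\Big)\,dS_\delta\leq0.$$
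Assume that this happens for a sequence $\delta\to0$, and let $S$ be a weak limit point. It annihilates every $dd^cu$. Since $\omega-\xi_v$ and $\omega_1$ are semipositive, we get
\begin{equation}\label{limit}
\int(\omega-\xi_v+\omega_1)\,dS=0,\qquad
\int\omega_2\,dS\leq(k-\eta)\int\omega\,dS.
\end{equation}
By the first relation, the projection of $S$-almost every $w$ to $N$ is a complex multiple of the vector field $v$.

Let $\mu$ be the push-forward of $\omega[w]\,dS(w)$ to $N$. Then $\int dd^cu[v]\,d\mu=0$ for every smooth function $u$ on $N$. Take $u=\chi\phi$, where $\chi$ is a character of $G$ which is nontrivial on $G'$, and $\phi$ is a smooth function on $\PP^m$. By density, $\chi$ is nontrivial on $\exp(\CC v)$. So $dd^cu[v]$ is a nonzero constant multiple of $u$, and $\int\chi\phi\,d\mu=0$. It follows that $\mu$ is invariant under $G'$.

Next, $S$-almost every vector above $N\setminus Y'$ is tangent to the graph of $\psi$. Indeed, let $f_i$ be local equations of the graph, and let $\rho\geq0$ be a cut-off function. At points of $X$, the form $dd^c(\rho\sum|f_i|^2)$ is a positive constant times $\rho\sum|df_i|^2$. Its integral against $S$ is zero, which proves the assertion. Therefore
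\begin{equation}\label{lower}
\int\omega_2\,dS\geq\int_{N\setminus Y'}(\psi^*\omega_2)[v]\,d\mu.
\end{equation}

On each orbit of $G'$ in $N$, the set $Y'$ has codimension at least two. So $\psi^*\omega_2$ extends by zero to a closed current on the orbit, cohomologous to $k\omega$. Pairing it with an invariant form shows that $(\psi^*\omega_2)[v]$ has mean $k$ on the orbit. As $\mu$ is invariant, the right side of \eqref{lower} equals $k\mu(N)=k\int\omega\,dS$.

Comparison with \eqref{limit} shows that $\omega$, $\omega_1$ and $\omega_2$ all have integral zero. This is impossible, since their sum is $1$ on $\Sigma$.
\end{proof}

\subsection{Algebraic points}

\subsubsection*{One direction}

\begin{pro}\label{one}
Let $x\in V$ be a unit vector, and let $\epsilon>0$. There are a constant $C_x>0$ and a proper closed subset $Z_x\supset Y$ such that
$$h_Y(y)\leq\epsilon\,\hh(y)+C_x\big(\hh(y)-\pair{y,x}^2+1\big),\qquad y\in(A\setminus Z_x)(\OK).$$
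If $A$ is simple, we can take $Z_x=Y$.
\end{pro}

\begin{proof}
Let $A'$ be as in Lemma \ref{dense}, and let $\pi:A\to A''=A/A'$ be the quotient. Let $T^\circ\subset A''$ be a dense open set over which $Y$ is flat. Take
$$Z_x=Y\cup\pi^{-1}(A''\setminus T^\circ).$$
If $A$ is simple, then $A''=0$ and $Z_x=Y$.

By the properness of the Hilbert scheme, there is a projective birational morphism $T\to A''$, which is an isomorphism over $T^\circ$, such that the schematic closure $Y'$ of $Y|_{T^\circ}$ in $A\times_{A''}T$ is flat over $T$. Every non-empty fiber of $Y'\to T$ has dimension at most $\dim A'-2$.

Embed $T$ in $\PP^m$, and view $Y'$ as a subscheme of $A\times\PP^m$. Choose sections of $kL+k\mathcal O(1)$ which generate its ideal. They define a rational map $\psi:A\times\PP^m\dashrightarrow\PP^r$. Let $X$ be the closure of its graph.

A point $y\notin Z_x$ lifts to $A\times_{A''}T$ and then to $X$. Let $h_1(y)$ and $h_2(y)$ be the heights of its images in $\PP^m$ and $\PP^r$. Put
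$$e(y)=\hh(y)-\pair{y,x}^2+1.$$
We claim that
\begin{equation}\label{compare}
h_1\leq Ce,\qquad h_Y\leq k\hh-h_2+Ce.
\end{equation}
The rational map $A''\dashrightarrow\PP^m$ is defined at $\pi(y)$. So $h_1(y)\leq C\,\hh_{A''}(\pi(y))+C$ for an ample N\'eron--Tate height on $A''$. Since $\pi$ kills $x$, we have $\hh_{A''}(\pi(y))\leq C\|y-\pair{y,x}x\|^2$. This gives the first inequality.

For the second, the choice of $\psi$ gives $h_{Y'}=k\hh+kh_1-h_2+O(1)$. The pull-back of $Y$ to $A\times_{A''}T$ agrees with $Y'$ outside the preimage of $\partial=T\setminus T^\circ$. Its ideal thus contains $I_\partial^nI_{Y'}$ for some $n$. Hence $h_Y\leq h_{Y'}+nh_\partial+O(1)$. As $h_\partial\leq Ch_1+C$, the claim follows.

Now apply \S\ref{sec key} to $X$ with
$$H=(1-k\delta)L+\mathcal O_{\PP^m}(1)+\delta\,\mathcal O_{\PP^r}(1),\qquad0<\delta\leq1/(2k).$$
Write $\kappa^\delta(t,v)$ for the local threshold. After shrinking $U$, the dimension bound on $Y'$ holds above every $t\in U$. Lemmas \ref{dense} and \ref{fiber} give
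$$\limsup_{\delta\to0}\frac{\kappa^\delta(t,v_x(t))-|v_x(t)|^2}{\delta}\leq0$$
for almost all $t$. The quotient is at most $2k|v_x(t)|^2$, because $\kappa^\delta(t,v)\leq|v|^2/(1-k\delta)$. By Fatou's lemma and \eqref{pairing}, we can fix $\delta$ with
$$\int_U\kappa^\delta_x<1+\epsilon\delta.$$

Proposition \ref{key} now gives
$$(1-\epsilon\delta)\pair{y,x}^2\leq(1-k\delta)\hh(y)+h_1(y)+\delta h_2(y)+C.$$
Rearranging and using $\pair{y,x}^2\leq\hh(y)$, we obtain
$$k\hh-h_2\leq\epsilon\,\hh+\delta^{-1}(e+h_1+C).$$
Together with \eqref{compare}, this proves the proposition.
\end{proof}

\subsubsection*{Proof of Theorem \ref{gcd}}

The bound $h_Y\leq C(\hh+1)$ holds outside $Y$. It covers the points with $\hpar(y)=0$.

The unit sphere of $V$ is compact. Cover it by finitely many of the open sets
$$\{x':1-\pair{x',x}^2<\epsilon/C_x\},$$
and let $Z$ be the union of $Y$ and the corresponding sets $Z_x$. Let $y\notin Z$ have nonzero projection to $V$, with direction $x'$. Choose $x$ from the finite list so that $x'$ lies in the open set attached to $x$. Then
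$$\hh(y)-\pair{y,x}^2=\hperp(y)+(1-\pair{x',x}^2)\,\hpar(y)\leq\hperp(y)+\frac{\epsilon}{C_x}\hh(y).$$
Proposition \ref{one} gives $h_Y(y)\leq2\epsilon\,\hh(y)+C_x(\hperp(y)+1)$. Only finitely many $x$ occur, so the theorem follows. \qed

\section{Optimal constants in Picard number one}

In this section $A$ has Picard number one. We first prove the two halves of Theorem \ref{neron}, and then deduce Theorems \ref{sharp} and \ref{seshadri}.

\subsection{The upper bound}

We use the following version of the Demailly--P\u aun theorem, due to Collins--Tosatti \cite[Thm. 1.1]{CT}.

\begin{thm}\label{DPCT}
Let $(M,\theta)$ be a K\"ahler manifold, $W\subset M$ a compact analytic subset, and $\alpha$ a closed real $(1,1)$-form on $M$. Assume that
$$\int_Z\alpha^j\wedge\theta^{\dim Z-j}>0,\qquad1\leq j\leq\dim Z,$$
for every irreducible analytic subset $Z\subset W$ of positive dimension. Then there is a smooth function $u$ on a neighborhood of $W$ such that $\alpha+dd^cu$ is K\"ahler there.
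\end{thm}

Present $(X,\varphi,H)$ as in \S\ref{sec key}. All the data descend to a countable algebraically closed field $k_0\subset\CC$. Let $t\in U$ be a point not defined over $k_0$. Then $\OK$ and $\CC$ are isomorphic as extensions of $k_0(B)$, the latter through evaluation at $t$. So $A_t$ has Picard number one, and $\kappa(H)$ can be computed on the subvarieties of $\CX_t$. This excludes only countably many $t$.

Fix such a $t$, and let $v\in\Lie(A_t)$. On $A_t$, the form $\xi_v$ is translation invariant of rank at most one. Hence
$$\xi_v\wedge\xi_v=0,\qquad\xi_v\wedge\omega^{g-1}=\frac{|v|^2}g\,\omega^g.$$
By the hard Lefschetz theorem and the Lefschetz $(1,1)$-theorem, the class of every real algebraic $1$-cycle $\gamma$ on $A_t$ is a multiple of $L^{g-1}$. Therefore $\xi_v\cdot\gamma=|v|^2(L\cdot\gamma)/g$.

Let $c'>\kappa(H)|v|^2$, and put $\alpha=\theta-\xi_v/c'$ on $M_t$. Let $Z\subset\CX_t$ be irreducible of dimension $d$, and let $1\leq j\leq d$. Taking $\gamma=\varphi_*(H^{d-1}\cdot Z)$, we find
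$$\int_Z\alpha^j\wedge\theta^{d-j}=H^d\cdot Z-\frac{j\,|v|^2}{c'g}\,\varphi^*L\cdot H^{d-1}\cdot Z>0.$$
Theorem \ref{DPCT} and a cut-off give a function $u$ as in \eqref{threshold}. Thus $\kappa(t,v)\leq\kappa(H)|v|^2$. By \eqref{pairing},
$$\int_U\kappa_x\leq\kappa(H)\,\hh(x),\qquad x\in V.$$

Given $c>\kappa(H)$, choose $c_1$ with $\kappa(H)<c_1<c$. We can assume $V\neq0$. There are finitely many unit vectors $x_i\in V$ such that
$$\max_i\pair{x,x_i}^2\geq(c_1/c)\|x\|^2\qquad\text{for all }x\in V.$$
Apply Proposition \ref{key} to each $x_i$ with the constant $c_1$. This proves the first assertion of Theorem \ref{neron}.

\subsection{The lower bound}

\begin{lem}\label{volume}
Let $Z\subset X_{\OK}$ be a subvariety of dimension $d\geq1$. There is a constant $C$ with the following property. If $x\in V$ and $b\in\RR$ satisfy
$$h_H(y)-2\pair{\varphi(y),x}+b\geq0\qquad\text{for all }y\in Z(\OK),$$
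then $b\geq\kappa_Z(H)\,\hh(x)-C(1+\|x\|)$.
\end{lem}

\begin{proof}
We can replace $K$ by a finite extension. Write $H$ as a positive combination of very ample line bundles. By semistable reduction, a resolution of $Z$ has a regular projective semistable model $f:\CZ\to B$ on which the maps given by these bundles are defined. Then $H$ extends to a nef class $\CH$ on $\CZ$. Let $F$ be the class of a fiber.

\emph{Step 1: a nef class.} Choose $x_1,\dots,x_n\in A(K)$ forming a basis of $V$. Put $P_i=\tau_{x_i}^*L-L$, where $\tau$ denotes translation. The canonical height of $P_i$ is $2\pair{\cdot,x_i}$.

The pull-back of $P_i$ extends to a $\QQ$-line bundle $\CP_i$ on $\CZ$ whose Chern class vanishes in $H^2(\CZ_t,\QQ)$ for every $t\in B$. Indeed, any extension has class zero on the smooth fibers. By the Clemens--Schmid exact sequence (cf. \cite{Morrison}), its class on a singular fiber is the restriction of a $\QQ$-divisor supported on that fiber. We subtract these divisors.

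Define $\CP_x$ for $x\in V$ by linearity. Its height function differs from $2\pair{\varphi(\cdot),x}$ by at most $C\|x\|$. So for a suitable $b'=b+C(1+\|x\|)$, the class
$$\mathcal D=\CH-\CP_x+b'F$$
has nonnegative degree on every horizontal curve. On vertical curves it has the same degree as $\CH$. It is therefore nef, and $\mathcal D^{d+1}\geq0$.

\emph{Step 2: the self-intersection.} The class $\CP_x$ lies in the first step of the Leray filtration for $f$. This filtration is multiplicative, and $B$ has real dimension two. Hence $\CP_x^3=0$. We also have $\CP_x\cdot F=F^2=0$. Thus
\begin{equation}\label{expand}
0\leq\CH^{d+1}-(d+1)\,\CP_x\cdot\CH^d+\binom{d+1}2\CP_x^2\cdot\CH^{d-1}+(d+1)\,b'\,H^d\cdot Z.
\end{equation}
The first two terms are $O(1+\|x\|)$. The lemma will follow from \eqref{expand} and the identity
\begin{equation}\label{hodge}
\CP_x^2\cdot\CH^{d-1}=-\frac2g\,\hh(x)\,\varphi^*L\cdot H^{d-1}\cdot Z.
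\end{equation}

\emph{Step 3: proof of \eqref{hodge}.} Both sides are quadratic in $x$, so we can take $x$ to be an integral combination of the $x_i$. By multilinearity, we can replace $\CH^{d-1}$ by a smooth surface $\mathcal C\subset\CZ$ cut out by general very ample divisors. Let $\Gamma$ be its generic fiber, and let $j:\Gamma\to A$ be the induced map.

Represent $j^*(\tau_x^*L-L)$ by a divisor $\sum n_y[y]$ of degree zero. The class $\CP_x|_{\mathcal C}$ is orthogonal to all vertical curves. The intersection formula for the N\'eron--Tate pairing, due to N\'eron, Faltings and Hriljac (cf. \cite[Ch. III, \S5]{Lang88}), gives
$$\CP_x^2\cdot\mathcal C=2\Big\langle\sum n_y\,j(y),\,x\Big\rangle.$$
The map $x\mapsto\sum n_y\,j(y)$ is the endomorphism of $A$ attached to the cycle $j_*[\Gamma]$ and the divisor class $L$. It depends linearly on the numerical class of the cycle. For the class $L^{g-1}$, it is multiplication by $-L^g/g$ (cf. \cite[\S5.4, \S11.6]{BL}). In Picard number one, $j_*[\Gamma]$ is numerically proportional to $L^{g-1}$. So the endomorphism is multiplication by $-\deg(j^*L)/g$. This proves \eqref{hodge}.
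\end{proof}

We can now finish the proof of Theorem \ref{neron}. Suppose that $V\neq0$ and that $\hpar(\varphi(y))\leq c\,(h_H(y)+C)$ on $X(\OK)$, where $c>0$. For every $x\in V$,
\begin{equation}\label{amgm}
2\pair{\varphi(y),x}\leq c^{-1}\hpar(\varphi(y))+c\,\hh(x)\leq h_H(y)+c\,\hh(x)+C.
\end{equation}
Apply Lemma \ref{volume} with $b=c\,\hh(x)+C$, and let $\|x\|\to\infty$. We get $c\geq\kappa_Z(H)$ for every $Z$, so $c\geq\kappa(H)$. \qed

\subsection{Blow-ups}

\subsubsection*{Proof of Theorem \ref{sharp}}

Let $X$ be the blow-up of $Y$, and write $H=H_\delta$. Outside $E$ we have $h_H=\hh-\delta h_Y+O(1)$. So the inequality of the theorem is equivalent to
\begin{equation}\label{restated}
(1-q)\,\hpar\leq h_H+O(1)\qquad\text{on }(X\setminus E)(\OK).
\end{equation}

Since $\delta\leq\delta_1/g$, the class $H-(1-1/g)L$ is nef. For every subvariety $Z$ of dimension $d\leq g-1$, it follows that
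$$\kappa_Z(H)\leq\frac dg\cdot\frac g{g-1}\leq1.$$
On the other hand,
$$\kappa_X(H)=\frac{L\cdot H^{g-1}}{H^g}=\frac1{1-q_Y(\delta)}>1.$$
Hence $\kappa(H)=1/(1-q_Y(\delta))$. Theorem \ref{neron} gives \eqref{restated} for all $q>q_Y(\delta)$.

Suppose that $V\neq0$ and that \eqref{restated} holds for some $q<q_Y(\delta)$. We can assume $q>0$. Applied to the components of $E$, the first part of Theorem \ref{neron} gives the same inequality on $E(\OK)$. It then holds on all of $X(\OK)$, which contradicts the second part of Theorem \ref{neron}. \qed

\subsubsection*{Proof of Theorem \ref{seshadri}}

Let $X$ be the blow-up of the origin, and put $\delta_r=(rL^g/(1+r))^{1/g}<1/g$. For $0<\delta\leq1/g$, we have just shown that
$$\kappa(H_\delta)=\kappa_X(H_\delta)=\frac{L^g}{L^g-\delta^g}.$$
This number is less than $1+r$ if $\delta<\delta_r$, and greater than $1+r$ if $\delta>\delta_r$. For $z=x-y\neq0$, we have
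\begin{equation}\label{shift}
\hh(y)+r\,\hh(x)-\delta\,h_0(x-y)=h_{H_\delta}(z)-2\pair{z,x}+(1+r)\,\hh(x)+O(1).
\end{equation}
The error is bounded independently of $x$ and $y$.

Let $0<\delta<\delta_r$, and choose $c$ with $\kappa(H_\delta)<c<1+r$. By Theorem \ref{neron} and \eqref{amgm}, the right side of \eqref{shift} is at least $(1+r-c)\,\hh(x)-C$. So $\sigma_r(x)\geq\delta$ once $\hh(x)$ is large.

Let $\delta_r<\delta\leq1/g$, and suppose that $\sigma_r(x)\geq\delta$. By \eqref{shift}, the hypothesis of Lemma \ref{volume} holds on $(X\setminus E)(\OK)$ with $b=(1+r)\,\hh(x)+C$. After enlarging $C$, it also holds on $E(\OK)$, because $\varphi(E)=0$ and $h_{H_\delta}$ is bounded below. The lemma with $Z=X$ gives
$$\big(\kappa_X(H_\delta)-1-r\big)\,\hh(x)\leq C(1+\|x\|).$$
This bounds $\hh(x)$. So $\sigma_r(x)<\delta$ once $\hh(x)$ is large, and $\sigma_r(x)\to\delta_r$. \qed

\end{document}
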